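\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Phase Locking and Bursts in the Dissipation Range of the GOY Shell Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the behavior of the high shells for every solution of the viscous GOY model that does not relax to the laminar fixed point. Outside a set of times of Hausdorff dimension at most $\log\phi/(2\log\lambda)$, where $\phi$ is the golden ratio and $\lambda$ the shell spacing, the velocity of shell $n$ is asymptotic to a constant times $k_n\exp[-\phi^nA(t)+i\Theta_n(t)]$, with phases $\Theta_n$ of period three in $n$. The phases are locked during every burst of a sufficiently high shell, and the bursts have an explicit limiting shape. In any other ergodic state than the laminar one, the flatness tends either to one or to infinity. It diverges whenever the motion returns arbitrarily close to the laminar fixed point.
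\end{abstract}
\maketitle

Why the small scales of a turbulent flow are active only in short, isolated events is a long-standing question \cite{Frisch}. Kraichnan argued that this should happen far in the dissipation range at any Reynolds number, because a steep spectrum magnifies small fluctuations \cite{Kraichnan}. Frisch and Morf linked such events to the behavior of the solution at complex times \cite{FM}. The question can be made precise in the shell model of Gledzer, Ohkitani and Yamada (GOY) \cite{GOY}. There Okkels and Jensen \cite{OJ} observed numerically that the highest shells almost vanish between bursts and that their phases order with period three, the period of the phase symmetry of the model \cite{phase}. Taking this order as an assumption, they described a burst as a domino effect starting from the zero fixed point. Later simulations have studied the structure and phase coherence of bursts further \cite{later}. For the amplitudes, a balance between viscosity and the input from the two preceding shells predicts a stretched exponential decay with exponent $\log_\lambda\phi$, where $\phi=(1+\sqrt5)/2$ \cite{SKL,LPV}. Constantin, Levant and Titi proved the corresponding upper bound \cite{CLT}. In the inviscid model, Kim has recently constructed a stable self-similar blowup \cite{Kim}. To our knowledge, neither the phase order nor a lower bound on the amplitudes has been proved for general viscous solutions. In this letter we prove both, obtain the exact asymptotics, and deduce the shape and statistics of the bursts. No smallness of the force or of the Reynolds number is required.

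We take infinitely many shells, with wave numbers $k_n=k_0\lambda^n$, damping rates $\gamma_n=\nu k_n^2>0$ and a constant force on shell $n_f$:
\begin{equation}\label{goy}
\Big(\frac{d}{dt}+\gamma_n\Big)u_n=ik_n\Big(u^*_{n+1}u^*_{n+2}-\frac{\delta}{\lambda}u^*_{n-1}u^*_{n+1}-\frac{1-\delta}{\lambda^2}u^*_{n-1}u^*_{n-2}\Big)+f\delta_{n,n_f},
\end{equation}
where $n\ge1$ and $u_0=u_{-1}=0$. The nonlinear terms conserve the energy $\sum|u_n|^2$ triad by triad. Each initial condition in $\ell^2$ gives a unique global solution, which eventually stays in a fixed ball \cite{CLT}. We assume only that $\delta\ne1$ and $\lambda^2>\phi$, and we put
\[
\rho=\frac{\phi}{\lambda^2},\qquad \beta=\frac{\log\phi}{2\log\lambda},\qquad \sigma=\frac{\nu\lambda^5}{1-\delta},\qquad S_\infty=-\frac\pi2\,{\rm sign}\,\sigma .
\]
Then $\rho<1$ and $\beta<1$. The standard values $\delta=1/2$, $\lambda=2$ give $\beta\approx0.347$ and $S_\infty=-\pi/2$. As in \cite{OJ}, we write $u_n=r_ne^{i\theta_n}$ and $S_n=\theta_n+\theta_{n+1}+\theta_{n+2}$, with angles taken modulo $2\pi$.

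The laminar fixed point $\bar u_n=f\delta_{n,n_f}/\gamma_{n_f}$ vanishes on all unforced shells. We call a solution \emph{active} if it is defined on $J=(0,\infty)$ and does not converge to $\bar u$, or if it is a bounded solution on $J=\mathbb R$ other than $\bar u$. Thus all orbits on the global attractor but one are active. Some such hypothesis is needed: data supported on $n\equiv n_f \pmod 3$ evolve linearly, and two shells out of three stay empty.

\medskip\noindent{\bf Theorem 1.} {\it Let $u$ be active. There is a relatively closed set $E\subset J$, of finite $\beta$-dimensional Hausdorff measure in each compact subinterval, and there are real analytic functions $A>0$ and $\Theta_n$ on $J\setminus E$, with $\Theta_{n+3}=\Theta_n$ and $\Theta_n+\Theta_{n+1}+\Theta_{n+2}=S_\infty$, such that
\begin{gather}
r_n(t)=|\sigma|k_n\exp\big[-\phi^nA(t)+O(n\rho_1^n)\big],\qquad \rho_1=\max(\rho,1/\phi),\label{amp}\\
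\theta_n(t)=\Theta_n(t)+O(k_n^{-2}),\qquad \gamma_n\big(S_{n-2}(t)-S_\infty\big)=-\dot\Theta_n(t)+o(1),\label{pha}
\end{gather}
locally uniformly on $J\setminus E$ as $n\to\infty$. Every point of $E$ is a limit of complex zeros of the functions $u_n$, $n\to\infty$.}

\medskip
Since $\phi^n=(k_n/k_0)^{\log_\lambda\phi}$, the exponent in \cite{CLT} cannot be improved for any active solution. The next result shows that the exceptional times avoid the bursts. Call $t$ a \emph{$\tau$-burst of shell $n$} if $r_n(t)>\frac12\max_{|s-t|\le\tau}r_n(s)$.

\medskip\noindent{\bf Theorem 2.} {\it (i) Let $u$ be a solution bounded by $U$ in $\ell^2$, and let $t_1>0$. There are positive constants $c,C,n_0$, depending only on $U$, $t_1$ and the parameters, with the following property. If $t\ge t_1$ is a $\tau$-burst of a shell $n\ge n_0$, with $\tau\le c$ and
\[
\eta:=\frac{n}{\tau\gamma_n}\log\frac{|\sigma|k_n}{r_n(t)}\le c,
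\]
then $|S_{m-2}(t)-S_\infty|\le C\eta\rho^{m-n}$ for all $m\ge n$. If $u$ is active, $\tau$ is fixed and $t$ stays in a compact subinterval of $J$, then $\eta=O(n\rho^n)$.

(ii) Let $u$ be active and $\tau$ fixed. Suppose that $t_n$ is a $\tau$-burst of shell $n$ for infinitely many $n$, and that $t_n\to t_*\in J$. Then $t_*\notin E$, and $t_*$ is a local minimum of $A$. Unless $A$ is constant near $t_*$, there are an integer $l\ge1$ and $\Lambda>0$ such that $t_n-t_*=O(\phi^{-n/2l})$ and, locally uniformly in $s$,
\begin{equation}\label{shape}
u_n(t_*+s\phi^{-n/2l})/u_n(t_*)\longrightarrow \exp(-\Lambda s^{2l}).
\end{equation}}

At a nondegenerate minimum the burst is therefore a Gaussian pulse of constant phase and of duration $\phi^{-n/2}$. Finally, there is no middle ground between constant amplitudes and unbounded intermittency.

\medskip\noindent{\bf Theorem 3.} {\it An active solution is of exactly one of two types.

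(a) Frozen: $E$ is empty, $A$ is constant, and $r_n(t)/(|\sigma|k_ne^{-A\phi^n})\to1$ uniformly on $[t_1,\infty)$ for each $t_1\in J$.

(b) Bursting: $A$ is constant on no interval. For every compact interval $I\subset J$ and almost every $t\in I$ there is $c(t)>0$ with $r_n(t)\le e^{-c(t)\phi^n}\max_Ir_n$ for large $n$.

The solution is bursting if it comes arbitrarily close to $\bar u$. It is also bursting if $r_n^\phi r_{n-1}$ differs by a factor of at least $2$ between two bursts of one shell $n$ that satisfy the conditions of Theorem 2(i).

Let $\langle\cdot\rangle$ be the average over an ergodic invariant probability measure $\mu$ other than the point mass at $\bar u$. Then $\langle|\theta_n-\theta_{n-3}|\rangle\to0$. Either almost every orbit is frozen and the flatness $\langle r_n^4\rangle/\langle r_n^2\rangle^2$ tends to $1$, or almost every orbit is bursting and the flatness tends to infinity.}

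\medskip
To prove these statements we use complex time. Fix $t_1>0$ and work on $[t_1,\infty)$, or on all of $\mathbb R$ if $J=\mathbb R$. This suffices because $t_1$ is arbitrary, and we take $J\setminus E$ to be the largest open set on which the expansions of Theorem 1 hold. For holomorphic $F$ put $F^*(z)=\overline{F(\bar z)}$, so that Eq.~(\ref{goy}) makes sense at complex times. The facts from function theory that we use can be found in \cite{books}.

As for the Navier--Stokes equations \cite{FT}, the solution is analytic in time. Indeed, for $|\arg z|<\pi/4$,
\[
k_n\int_0^z|e^{-\gamma_n(z-s)}|\,|ds|\le C(|z|/\nu)^{1/2}.
\]
So Duhamel's formula is a contraction, in the supremum norm over $n$ and $z$, on a sector of fixed radius with vertex at any real time. The $u_n$ are therefore holomorphic and uniformly bounded on a half strip around $[t_1,\infty)$. The substitution $u_n=i\sigma k_nw_n$ gives, for $n>n_f$,
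\begin{equation}\label{w}
\dot w_n/\gamma_n+w_n=\Pi_n^*+R_n^*,\qquad \Pi_n=w_{n-1}w_{n-2},\qquad R_n=w_{n+1}(pw_{n-1}+qw_{n+2}),
\end{equation}
with $p=\delta\lambda^4/(1-\delta)$ and $q=-\lambda^8/(1-\delta)$. The balance of \cite{SKL,LPV} is $w_n\approx\Pi_n^*$. The difficulty is that it fails near zeros of $\Pi_n$, and that $\Pi_n$ might be extremely small everywhere.

We start from $w_n=O(\lambda^{-n})$. If $w_n=O(\lambda^{-sn})$ on a half strip, integrating Eq.~(\ref{w}) along horizontal lines gives $w_n=O(\lambda^{-2sn})$ on a half strip that begins slightly further to the right. After three such steps we find $L\in(0,1]$ such that
\begin{equation}\label{eps}
\varepsilon_n:=\sup\{|w_j(z)|:\ j\ge n-2,\ z\in\Sigma^+\}\le C\gamma_n^{-3},\qquad \Sigma^+=\{{\rm Re}\,z>t_1-10L,\ |{\rm Im}\,z|<10L\}.
\end{equation}
Let $\Sigma$ be defined like $\Sigma^+$ with $L$ in place of $10L$. If $J=\mathbb R$, the conditions on ${\rm Re}\,z$ are dropped. We fix $n_0>n_f+2$ so large that $\gamma_n$ is large and $\gamma_n^2\varepsilon_n$ is small for $n\ge n_0$. Up to the end of the proof of the phase bound in Theorem 2(i), constants depend only on $U$, $t_1$ and the parameters, except where a disc is specified. By Montel's theorem and (\ref{eps}), any sequence of translates $u(t_j+\cdot)$ with $|t_j|\to\infty$ has a subsequence that converges in $\ell^2$, locally uniformly in the strip. The limit is a bounded solution on $\mathbb R$ obeying the same estimates.

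For $\zeta\in\Sigma$, let $Q(\zeta)$ be the closed square of side $2L$ centered at $\zeta$. An \emph{envelope} is a function $H(z)=Be^{\kappa|z-\zeta|}$ with $\kappa\ge0$ and $B\ge e^{-\kappa L}$. Suppose that $\kappa<\gamma$, that $|X|\le\varepsilon$ on the left edge of $Q(\zeta)$, and that $|\dot X/\gamma+X|\le aH$ on $Q(\zeta)$. Then
\begin{equation}\label{duh}
|X|\le\Big(\varepsilon+\frac{a\gamma}{\gamma-\kappa}\Big)H\quad\text{on }Q(\zeta).
\end{equation}
This follows by horizontal integration. At distance $s$ from the left edge one has $e^{-\gamma s}\le e^{\kappa(|z-\zeta|-L)}\le H(z)$, and $H(z-s')\le e^{\kappa s'}H(z)$ for $s'\ge0$.

\medskip\noindent{\bf Lemma 1.} {\it Let $m\ge n_0$, and let $H$ be an envelope with $\kappa\le\gamma_m/2$. If $|\Pi_m^*|\le H$ on $Q(\zeta)$, then $|w_m|\le3H$ and $|R_m^*|\le C\varepsilon_mH$ there. The same holds with starred and unstarred functions exchanged.}

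\smallskip\noindent{\it Proof.} Put $X_j=w_j$ for $j-m$ even and $X_j=w_j^*$ for $j-m$ odd. Each product in Eq.~(\ref{w}) has a factor with index $n-1$ or $n+1$. Hence, with $C_1=1+|p|+|q|$,
\[
|\dot X_j/\gamma_j+X_j|\le C_1\varepsilon_m\max(|X_{j-1}|,|X_{j+1}|)\quad(j>m),\qquad |R_m^*|\le C_1\varepsilon_m|X_{m+1}|.
\]
The number $N=\sup_{j\ge m}\sup_{Q(\zeta)}|X_j|/H$ is finite, and (\ref{duh}) gives $N\le\varepsilon_m+2(1+C_1\varepsilon_mN)$. So $N\le3$. $\square$

\medskip
For $\kappa\ge1/L$, call $F$ \emph{$\kappa$-slow at $\zeta$} if
\[
|F(\zeta)|\ge e^{-\kappa L},\qquad |\dot F(z)|\le\kappa|F(\zeta)|e^{\kappa|z-\zeta|}\quad\text{on }Q(\zeta).
\]
Integration then gives $|F(z)|\le|F(\zeta)|e^{\kappa|z-\zeta|}$. It follows that the product of a $\kappa$-slow and a $\kappa'$-slow function is $(\kappa+\kappa')$-slow. Slowness is handed on from shell to shell, in the following precise form of the domino effect.

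\medskip\noindent{\bf Lemma 2.} {\it Let $n\ge n_0$, and let $w_{n-1},w_{n-2},w^*_{n-1},w^*_{n-2}$ be $\kappa$-slow at $\zeta$, with $\kappa/\gamma_n\le c_0:=(1-\rho)/60$. Then for all $m\ge n$, at the point $\zeta$,
\begin{equation}\label{slave}
w_m=\Pi_m^*(1+e_m),\qquad |e_m|\le12\frac{\kappa}{\gamma_n}\rho^{m-n},\qquad |R_m^*|\le C\varepsilon_m|\Pi_m^*|,\qquad |w_m|\ge e^{-2\kappa L\phi^{m-n+2}}.
\end{equation}
The same holds with stars exchanged.}

\smallskip\noindent{\it Proof.} Suppose that $\Pi_m^*$ is $\kappa'$-slow with $\xi=\kappa'/\gamma_m\le1/8$, and take $H=|\Pi_m^*(\zeta)|e^{\kappa'|z-\zeta|}$. The difference $d=w_m-\Pi_m^*$ satisfies
\[
\dot d/\gamma_m+d=R_m^*-\dot\Pi_m^*/\gamma_m,\qquad \dot w_m/\gamma_m=R_m^*-d .
\]
By Lemma 1 and (\ref{duh}), both $|d|$ and $|\dot w_m|/\gamma_m$ are at most $[\xi/(1-\xi)+C\varepsilon_m]H$. This is at most $\xi(1+2\xi)H$, because $\xi\ge1/\gamma_m$ and $\gamma_m^2\varepsilon_m$ is small. Thus $|e_m|\le2\xi$. Since $(1+2\xi)/(1-2\xi)\le1+6\xi$ and $1-2\xi\ge e^{-3\xi}$, the function $w_m$ is $\kappa'(1+6\xi)$-slow. The same argument applies to $w_m^*$.

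Now set $\kappa_{n-2}=\kappa_{n-1}=\kappa$, and
\[
\xi_m=(\kappa_{m-1}+\kappa_{m-2})/\gamma_m,\qquad \kappa_m=(\kappa_{m-1}+\kappa_{m-2})(1+6\xi_m).
\]
Then $\kappa_m\le\kappa\phi^{m-n+2}\prod_{j=n}^m(1+6\xi_j)$. If the product up to $m-1$ is at most $2$, then $\xi_m\le6(\kappa/\gamma_n)\rho^{m-n}<1/8$. By induction the product never exceeds $\exp[36c_0/(1-\rho)]<2$. Hence every $w_m$ and $w_m^*$ is $\kappa_m$-slow, and (\ref{slave}) follows. $\square$

\medskip
Slowness can be read off from the zeros. Let $F$ be holomorphic on $\Sigma^+$ with $|F|\le1$. Denote its zeros, repeated according to multiplicity, by $z_j$, and define
\[
K(F,\zeta)=\frac{1+\log(1/|F(\zeta)|)}{L}+\sum_{|z_j-\zeta|\le4L}\frac1{|z_j-\zeta|}.
\]

\noindent{\bf Lemma 3.} {\it If $K=K(F,\zeta)$ is finite, then $F$ is $3K$-slow at $\zeta$.}

\smallskip\noindent{\it Proof.} Put $Y=\log(1/|F(\zeta)|)$, and write $F=g\prod(z-z_j)$ with the zeros that occur in the sum. On $|z-\zeta|=8L$ we have $|z-z_j|\ge|\zeta-z_j|$. Hence $|g/g(\zeta)|\le e^Y$ on that circle and inside it. For $|z-\zeta|<4L$ the function $g$ has no zeros, and Harnack's inequality gives $\log|g(z)/g(\zeta)|\le Y|z-\zeta|/2L$. Consequently $|F(z)|\le|F(\zeta)|e^{K|z-\zeta|}$ there. Cauchy's estimate on circles of radius $1/K$ completes the proof. $\square$

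\medskip
We put $F_n=\Pi_n\Pi_n^*$ and define the \emph{regular set}
\[
\Omega=\bigcup_{n\ge n_0}\Omega_n,\qquad \Omega_n=\{\zeta\in\Sigma:\ 3K(F_n,\zeta)<c_0\gamma_n\}.
\]
By Hurwitz's theorem, $K$ is upper semicontinuous in $\zeta$ and under locally uniform convergence of $F$. In particular $\Omega_n$ is open. None of the four factors of $F_n$ has a larger $K$ than $F_n$, so Lemma 2 applies throughout $\Omega_n$.

We can now derive the period-three order at regular times. On a disc in $\Omega_n$ choose holomorphic logarithms $\ell_m$ of $w_m$ and $\tilde\ell_m$ of $w_m^*$, recursively, so that $\ell_m=\tilde\ell_{m-1}+\tilde\ell_{m-2}+\log(1+e_m)$, and likewise for $\tilde\ell_m$. If the center is real we take $\tilde\ell_m=\ell_m^*$. Put $x_m=(\ell_m+\tilde\ell_m)/2$ and $y_m=(\ell_m-\tilde\ell_m)/2i$. On the real axis these are $\log|w_m|$ and $\arg w_m$. By (\ref{slave}),
\begin{equation}\label{rec}
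x_m=x_{m-1}+x_{m-2}+O(\rho^m),\qquad y_m+y_{m-1}+y_{m-2}=O(\rho^m).
\end{equation}
The combinations $a_m=x_m+x_{m-1}/\phi$ and $b_m=x_m-\phi x_{m-1}$ satisfy $a_m=\phi a_{m-1}+O(\rho^m)$ and $b_m=-b_{m-1}/\phi+O(\rho^m)$. Hence, for a holomorphic function $A$,
\begin{equation}\label{am}
a_m=-(1+\phi^{-2})A\phi^m+O(\rho^m),\qquad x_m=-A\phi^m+O(m\rho_1^m).
\end{equation}
This is (\ref{amp}), and $A>0$ on the real axis because $w_m\to0$. The function ${\rm Re}\,A=-\lim\frac12\phi^{-m}\log|w_mw_m^*|$ is single valued and harmonic on all of $\Omega$. It is the analogue of the escape rate in polynomial dynamics.

The second relation in (\ref{rec}) gives $y_m-y_{m-3}=O(\rho^m)$. So $y_{3m+j}$ converges uniformly for $j=0,1,2$, and the three holomorphic limits have sum zero. Adding $\frac\pi2\,{\rm sign}\,\sigma$ to them gives the $\Theta_j$. By Cauchy's estimates, $\dot y_m=\dot\Theta_m+o(1)$ and $\dot x_m=O(\phi^m)$. Now take arguments, at real times, in the identity
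\[
1+\dot\ell_m/\gamma_m=(\Pi_m^*/w_m)(1+R_m^*/\Pi_m^*).
\]
With (\ref{eps}) and (\ref{slave}) this gives $\gamma_m(y_m+y_{m-1}+y_{m-2})=-\dot\Theta_m+o(1)$. Thus $y_m-y_{m-3}=O(1/\gamma_m)$, and (\ref{pha}) follows.

Next we show that a burst of a single shell is regular. Under the conditions of Theorem 2(i), with $c\le L$, put $Y=\log(1/|w_n(t)|)\ge1$ and $\kappa=2Y/\tau$, so that $\kappa/\gamma_n=2\eta/n$. In either half disc of radius $\tau$ about $t$, the harmonic measure of the arc is at most $2|z-t|/\tau$. The two-constants theorem therefore gives
\[
|w_n(z)|\le H(z):=2|w_n(t)|e^{\kappa|z-t|}.
\]
For $|z-t|\ge\tau$ this bound holds as well, since $|w_n|\le1$. The function $H$ is an envelope, and $|\Pi_{n+1}|\le H$. By Lemma 1, $|w_{n+1}^*|\le3H$ on $Q(t)$, so $|R_n^*|\le3C_1\varepsilon_nH$. Cauchy's estimate gives $|\dot w_n|\le3\kappa H$. If $c$ is small, Eq.~(\ref{w}) then implies $|\Pi_n^*-w_n|\le H/4$ on $Q(t)$. Hence $|\Pi_n(t)|\ge|w_n(t)|/2$ and
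\[
|F_n(z)|\le25|F_n(t)|e^{2\kappa|z-t|}.
\]
Outside $Q(t)$ the right side exceeds $1$, so this holds on all of $\Sigma^+$. Schwarz's lemma shows that $F_n$ has no zeros within distance $1/(C\kappa)$ of $t$. Together with Jensen's formula this gives
\begin{equation}\label{count}
\#\{\text{zeros of }F_n\text{ with }|z-t|\le s\}\le C\kappa s\qquad(0<s\le4L).
\end{equation}
Summing over the zeros, $K(F_n,t)\le C\kappa(1+\log\kappa)\le C\eta\gamma_n$. For small $c$ we conclude that $t\in\Omega_n$. Since $S_{m-2}-S_\infty=\arg(1+e_m)$, Lemma 2 gives the phase bound of Theorem 2(i).

We must still show that a regular time exists. This is where activity is used.

\medskip\noindent{\bf Lemma 4.} {\it If $u\ne\bar u$ is a bounded solution on $\mathbb R$, then $W_n:=\sup_t|w_n(t)|\ge\exp(-C\phi^n)$ for large $n$.}

\smallskip\noindent{\it Proof.} Let $\pi_n=\sup_t|\Pi_n(t)|$. Integrating Eq.~(\ref{w}) from $-\infty$ shows that $T=\sup_{j\ge n}W_j$ obeys $T\le\pi_n+C_1\varepsilon_nT$. Therefore, for $n\ge n_0$ and real times,
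\begin{equation}\label{sup}
\sup_{j\ge n}W_j\le2\pi_n,\qquad |R_n|\le\pi_n/8 .
\end{equation}

Suppose that some such $\pi_n$ vanishes. The solution $u=0$ occurs only if $\bar u=0$, so there is a last shell $N$ that does not vanish identically. If $N<n_f$, the force does no work and the energy decays exponentially, which is impossible for a nonzero bounded solution on $\mathbb R$. So $N\ge n_f$. The equation for shell $N+1$ gives $u_Nu_{N-1}\equiv0$, and $u_{N-1}\equiv0$ by analyticity. The equation for $u_N$ is then linear, and boundedness forces $N=n_f$ and $u_N=\bar u_N$. The shells below $N-1$ receive no energy, so they vanish too. Thus $u=\bar u$, a contradiction.

Hence $Y_n=\log(1/\pi_n)$ is finite, and $Y_n\ge1$. The three-lines theorem gives $|\Pi_n(z)|\le\pi_n^{1-|{\rm Im}\,z|/L}$ for $|{\rm Im}\,z|\le L$. By Cauchy's estimate, $|\dot\Pi_n|\le3Y_n\pi_n/L$ on $\mathbb R$. Choose $t$ with $|\Pi_n(t)|\ge3\pi_n/4$, and put $h=L/[12(Y_n+\gamma_n)]$. On $[t,t+h]$ the function $\Pi_n$ differs from $\Pi_n(t)$ by at most $\pi_n/4$. Integrating Eq.~(\ref{w}) over this interval gives $3\max|w_n|\ge\frac38\gamma_nh\pi_n$. So at some time $s$ in the interval
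\[
|w_n(s)|\ge\frac{\pi_n}{CY_n},\qquad |w_{n-1}(s)|\ge\frac{\pi_n}{2W_{n-2}}\ge\frac{\pi_n}{4\pi_{n-2}},
\]
where we used (\ref{sup}) and $n\ge n_0+2$. The product of the left sides is at most $\pi_{n+1}$, and therefore
\[
Y_{n+1}\le2Y_n-Y_{n-2}+\log Y_n+C .
\]
This first gives $Y_{n+1}\le3Y_n+C$, so that $\log Y_n=O(n)$. It then shows that $D_n=Y_n-Y_{n-1}-Y_{n-2}$ satisfies $D_{n+1}\le D_n+Cn$. Hence $Y_n\le Y_{n-1}+Y_{n-2}+Cn^2$, which implies $Y_n\le C\phi^n$. Finally $W_n\ge\pi_n/(CY_n)$. $\square$

\medskip
For such a solution, any time with $|w_n(t)|>W_n/2$ is a $c$-burst with $\eta=O(n\rho^n)$. For large $n$ it is regular. If instead $u$ is active on $(0,\infty)$, some sequence of its translates converges to a bounded solution on $\mathbb R$ other than $\bar u$. A burst of this limit with $\eta<c$ is then also such a burst of a translate of $u$. So $\Omega$ is nonempty for every active solution.

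One regular point controls all the others. By (\ref{slave}) there is $\zeta_0\in\Sigma$ with $|F_n(\zeta_0)|\ge\exp(-C\phi^n)$ for all large $n$. Let $\Gamma\subset\Sigma$ be a closed rectangle containing $\zeta_0$. Write $\log(1/|F_n|)$ as a nonnegative harmonic function plus the sum of the Green functions of $\Sigma^+$ with poles at the zeros of $F_n$. Evaluation at $\zeta_0$ shows that the number $N$ of zeros $z_1,\dots,z_N$ within distance $4L$ of $\Gamma$ is $O(\phi^n)$. Harnack's inequality bounds the harmonic term and the contribution of all other zeros by $C\phi^n$ on $\Gamma$. Therefore
\begin{equation}\label{K}
K(F_n,\zeta)\le C\Big(\phi^n+\sum_{j=1}^N\frac1{|\zeta-z_j|}\Big)\quad(\zeta\in\Gamma),\qquad N\le C\phi^n .
\end{equation}
Since $\phi^n=o(\gamma_n)$, a point is regular if some neighborhood of it is free of zeros of $F_n$ for infinitely many $n$. This proves the last assertion of Theorem 1.

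To estimate $\Gamma\setminus\Omega$ we use Cartan's covering argument. Fix $\alpha$ with $1<\alpha<1/\beta$. If, for every $j$, the $j$th nearest zero to $\zeta$ is farther away than $C'j^\alpha/\gamma_n$, then the sum in (\ref{K}) is at most $(\gamma_n/C')\sum j^{-\alpha}$. For a large constant $C'$ and all large $n$, this puts $\zeta$ in $\Omega_n$. So each point of $\Gamma\setminus\Omega$ is the center of a closed disc of radius $C'j^\alpha/\gamma_n$ that contains at least $j$ zeros, for some $j\ge1$. By Vitali's lemma there is a disjoint family of these discs whose fivefold enlargements cover $\Gamma\setminus\Omega$. Their indices satisfy $\sum j_i\le N$, and so
\[
\sum_i({\rm diam}_i)^\beta\le C\gamma_n^{-\beta}\sum_ij_i^{\alpha\beta}\le C\gamma_n^{-\beta}\phi^n\le C .
\]
The diameters are $O(\phi^{\alpha n}/\gamma_n)$ and tend to zero. Thus $\Gamma\setminus\Omega$ has finite $\beta$-dimensional measure, and Theorem 1 is proved. In particular, regular times are dense. For fixed $\tau$, every window centered in a compact interval contains one of finitely many regular times. At a $\tau$-burst this gives $\log(1/|w_n(t)|)\le C\phi^n$, which is the remaining assertion of Theorem 2(i).

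We turn to Theorem 2(ii), where we may assume $\tau\le c$ and $t_1<t_*$. Let $N_m(s)$ count the zeros of $F_m$ in $|z-t_*|<s$, for $s\le s_0:=L/2$. For fixed $s$, (\ref{count}) gives $N_n(s)\le C_2\phi^ns$ for all large $n$ in the given sequence, with $C_2$ independent of $s$. Suppose that the circle $|z-t_*|=s$ lies in $\Omega_m$. By (\ref{slave}) and Rouch\'e's theorem, $w_jw_j^*$ has $N_j(s)$ zeros inside it for each $j\ge m$. Hence $N_{m+1}\ge N_m$, and $N_j=N_{j-1}+N_{j-2}$ for $j\ge m+2$. So $N_n(s)\ge\phi^{n-m-1}N_m(s)$, and
\begin{equation}\label{down}
N_m(s)\le\phi C_2\,\phi^ms .
\end{equation}

Put $s_i=4^{-i}s_0$. By (\ref{K}) we can choose $C_3\ge2\phi C_2$ with $N_m(s_0)\le C_3\phi^ms_0$ for all large $m$. Fix a large $m$. We claim that $N_m(s_i)\le C_3\phi^ms_i$ for all $i$ up to the first index $i_*$ at which the right side is less than $1$. Note that $i_*=O(m)$. Assume the claim up to some $i\le i_*$. Summing over annuli, the zeros with $|z_j-t_*|\ge s_i$ contribute $O(m\phi^m)$ to (\ref{K}) at every $\zeta$ with $|\zeta-t_*|\le s_i/2$.

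If $i<i_*$, let $d_1,\dots,d_{N'}$ be the distances from $t_*$ of the other zeros. Remove from $[s_i/4,s_i/2]$ the points within $s_i/(16N')$ of some $d_j$. At least half of the interval remains, and on it the mean of $\sum_j|s-d_j|^{-1}$ is at most $16N's_i^{-1}\log(16N')=O(m\phi^m)$. (If $N'=0$ there is nothing to remove.) So on some circle of radius $s\in[s_i/4,s_i/2]$ we have $K(F_m,\cdot)=O(m\phi^m)$, with constants independent of $i$ and $m$. This circle lies in $\Omega_m$, and (\ref{down}) gives the claim for $i+1$.

At $i=i_*$ the disc contains no zeros. Hence $K(F_m,t_*)=O(m\phi^m)$, and $t_*$ is regular. For $s$ near $t_*$ we have $r_n(s)<2r_n(t_n)$, and (\ref{amp}) gives $A(s)\ge A(t_*)$. If $A$ is not locally constant, then $A(t)-A(t_*)\sim\Lambda(t-t_*)^{2l}$. The inequality $r_n(t_*)<2r_n(t_n)$ now bounds $t_n-t_*$, and (\ref{shape}) follows from Theorem 1.

It remains to prove Theorem 3. If $A$ is constant on no interval, its level sets are countable by analyticity. For almost every $t\in I$ there is then a regular $t'\in I$ with $A(t')<A(t)$, and (\ref{amp}) gives (b).

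Suppose instead that $A=A_0$ on an interval. The set $\Sigma\setminus\Omega$ has zero length. It is therefore missed by almost every horizontal line, vertical line and circle with a given center. So $\Omega$ is connected, and the harmonic function ${\rm Re}\,A$ equals $A_0$ throughout $\Omega$. Surround any $\zeta\in\Sigma$ by a small circle in $\Omega$. By (\ref{am}), the logarithmic derivative $2\dot x_m$ of $w_mw_m^*$ tends to zero uniformly on the circle. For large $m$ there are thus no zeros inside, and $\zeta$ is regular. Hence $\Omega=\Sigma$ and $E$ is empty.

Such a solution stays away from $\bar u$. Otherwise $u(t_j)\to\bar u$ along some sequence, and by uniqueness and analyticity the translates $u(t_j+\cdot)$ converge to $\bar u$ in the strip. Fix a large $n$ and put $\kappa_m=\gamma_n\phi^{m-n+2}/6$. For large $j$ the bound
\[
|w_m(z)|,\ |w_m^*(z)|\le\tfrac13\exp\big[\kappa_m(|z-t_j|-L/2)\big]\quad\text{on }Q(t_j)
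\]
holds for $m=n-2$ and $m=n-1$. It extends to all $m\ge n$ by Lemma 1, because $\kappa_m=\kappa_{m-1}+\kappa_{m-2}\le\gamma_m/2$ and $e^{-\kappa_mL/2}/9\ge e^{-\kappa_mL}$. This gives $A_0\ge L\gamma_n\phi^{2-n}/12$, which is false for large $n$.

To obtain the uniformity in (a), consider any sequence $t_j\to\infty$. Along a subsequence the translates converge to a solution $v\ne\bar u$, which is active. Each point of $\Omega_n(v)$ lies in $\Omega_n$ for all late translates, and the errors in the real part of (\ref{am}) are then uniform in $j$. So $v$ has ${\rm Re}\,A=A_0$ on its regular set. By the argument above, $0\in\Omega_n(v)$ for some $n$. Hence $t_j\in\Omega_n$ for large $j$, and (\ref{amp}) holds at these times uniformly in $j$. Together with local uniformity, this proves (a).

For the criterion involving two bursts, sum the recursion for $a_m$ using the bound $|e_m|\le C\eta\rho^{m-n}$. At each of the bursts this gives $|a_n+(1+\phi^{-2})\phi^nA|\le C\eta$. The two values of $a_n$ differ by at least $(\log2)/\phi$. If $c$ is small, the two values of $A$ therefore differ.

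Now let $\mu$ be as in Theorem 3. By Poincar\'e recurrence it is carried by a bounded set, and almost every orbit is active. By Fubini's theorem and invariance, the limits in Theorem 1 exist $\mu$-almost everywhere and define $A$ as a function on phase space. Dominated convergence gives $\langle|\theta_n-\theta_{n-3}|\rangle\to0$. If the law of $A$ has an atom, Birkhoff's theorem shows that almost every orbit spends positive time on one level of $A$, and so is frozen. Computing the moments as time averages along such an orbit, we see from (a) that the flatness tends to $1$.

If the law has no atom, Birkhoff's theorem shows that almost every orbit is bursting. Let $A_{\min}$ be the essential infimum of $A$. For each $a>A_{\min}$, Fatou's lemma gives $e^{2a\phi^n}\langle r_n^2\rangle\to\infty$. So a point with $A>A_{\min}$ belongs to only finitely many of the sets $G_n=\{r_n^2\ge\frac12\langle r_n^2\rangle\}$, and $\mu(G_n)\to0$. These sets carry at least half of $\langle r_n^2\rangle$. The Cauchy--Schwarz inequality then gives
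\[
\langle r_n^4\rangle/\langle r_n^2\rangle^2\ge\frac1{4\mu(G_n)}\longrightarrow\infty,
\]
which completes the proof.

Both types of solution have simple sources. Any steady state other than $\bar u$ is frozen. Bursting solutions exist when $0<\delta<1$, $n_f\ge3$ and the force is large. Indeed, the phase symmetry lets us take $f$ imaginary, and the imaginary sequences then form an invariant subspace. In it, the linearization at $\bar u$ has a tridiagonal block on the shells $n_f-2,n_f-1,n_f+1,n_f+2$. The characteristic polynomial of this block takes at zero the value
\[
-\delta^2(1-\delta)k_{n_f-2}^2k_{n_f}^2|\bar u_{n_f}|^4+O(|\bar u_{n_f}|^2)<0 ,
\]
so there is a positive eigenvalue. The unstable manifold theorem \cite{Henry} provides orbits that leave $\bar u$, and by Theorem 3 all of them are bursting.

To summarize, the phase order seen in \cite{OJ} holds in the far dissipation range of every active solution, with $\sin S_n\to-1$ at the standard parameters. It can fail only at a set of times of dimension less than one, where complex zeros of the high shells accumulate, and it does not fail in a burst. The calm periods and the bursts both come from the factor $\phi^n$, which magnifies the variations of a single function $A(t)$. Repeated approaches to the zero fixed point are enough to make the flatness diverge. These results concern the limit of high shells at fixed viscosity. They say nothing about inertial-range exponents or about the oscillatory decay after a burst reported in \cite{OJ}. We do not know whether the dimension $\beta$ is attained, or whether a frozen solution can have amplitudes that depend on time.

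\end{document}
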